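\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newtheorem{result}{Result}

\begin{document}

\title{Kerr-effect-based logical gates in a decoherence-free subspace\\ that are exact at any probe loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A two-photon decoherence-free subspace (DFS) protects a qubit from collective dephasing. It does not protect it from the dephasing that arises when the coherent probe of a cross-Kerr gate loses photons. We construct controlled-NOT (CNOT), Toffoli and Fredkin gates for DFS qubits in which this second error is absent. For every nonzero probe transmission and arbitrarily small Kerr phase, the gates have fidelity 1 and succeed with probability 1 after a finite mean number of probe pulses. They use linear optics, on-off detectors and feed-forward, and no auxiliary single photons. With homodyne detectors they take 8, 12 and 16 pulses on average, and their error falls exponentially with the transmitted probe energy. When the number of pulses is capped in advance, we show that $\Theta(\log\log(1/\varepsilon))$ passages through a given lossy medium are necessary and sufficient for error $\varepsilon$.
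\end{abstract}

\section{Introduction}

Quantum computing with photons requires controlled gates such as the CNOT, Toffoli and Fredkin gates. Linear optics makes them nearly deterministic only with many auxiliary photons \cite{KLM}. A weak cross-Kerr nonlinearity is an alternative, because a bright coherent probe amplifies the small phase that one photon imprints \cite{NM,MNS}. This idea has led to measurement-free gates \cite{Spiller} and to controlled-path gates without auxiliary photons \cite{LinLi,LinHe,Dong}.

Polarization qubits also dephase in transmission. If two photons suffer the same birefringence, the states
\begin{equation}
\ket{\bar0}=\ket{HV},\qquad \ket{\bar1}=\ket{VH}
\end{equation}
acquire the same phase and so span a decoherence-free subspace (DFS) \cite{DuanGuo}. Du, Fan and Ren \cite{Du} built the three gates for this encoding from 2, 5 and 4 homodyne measurements. For probe amplitude $\alpha$, Kerr phase $\theta$ and probe transmission $\eta$, they give the success probability per measurement as
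\begin{equation}\label{eq:du}
P_{\rm suc}=1-\tfrac12\,{\rm erfc}\big[\sqrt\eta\,\alpha(1-\cos\theta)/\sqrt2\,\big].
\end{equation}

The DFS gives no protection against photons lost from the probe. These reveal the probe phase and thereby dephase the qubits \cite{Jeong,Rohde,Louis}. Jeong \cite{Jeong} showed that this is severe for homodyne gates, and that photon-counting gates escape it in the limit of a short medium, where $\eta\to1$. Barrett and Milburn \cite{BM} reduced the error to a small residue by using many short interactions. Wang et al.\ \cite{Wang} found that the even outcome of their parity gate is unaffected by loss, while the odd outcome is dephased. None of these gates is both exact and deterministic at a fixed $\eta<1$.

In this paper we obtain three results in the loss model of Ref.~\cite{Du}. First, the three gates can be performed with fidelity 1 and success probability 1 for every $\eta>0$, using a random number of pulses with finite mean. A homodyne version has error below $4\times10^{-14}$ at parameters where the gates of Ref.~\cite{Du} fail with probability 0.14 to 0.31. Second, when at most $m$ pulses are allowed, the error can be made doubly exponentially small in $m$. For comparison, repeating a probabilistic operation \cite{Lim} gives a single exponential, and a Zeno gate made of $m$ measurements fails with probability of order $1/m$ \cite{Zeno}. Third, the double exponential is optimal among coherent-probe schemes with a given medium and no auxiliary photons.

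Several ingredients are known. They are Kerr photon counting \cite{QND}, unambiguous discrimination of coherent states \cite{vanEnk,vanLoock}, entanglement by a half-parity measurement \cite{Martin}, the use of spare qubits to absorb failed attempts \cite{Broker}, and gate teleportation \cite{Eisert,Huang}. Here the spare qubits are paths of the data photons themselves. To our knowledge, the exact gates at arbitrary probe loss, the deterministic entanglement amplifier of Sec.~\ref{sec:fixed} and the lower bound of Sec.~\ref{sec:lower} are new.

\section{Number filter and path link}

Let $K$ be the number of signal photons in the beams that cross a Kerr medium, counting both polarizations, and let $\Pi_k$ project onto $K=k$. The probe mode $a$ evolves for a time $t$ under the Hamiltonian $-\hbar\chi Ka^\dagger a$ while it decays at rate $\gamma$. Put $\theta=\chi t$ and $\eta=e^{-\gamma t}$. For fixed $k$ the evolution is linear, so
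\begin{equation}\label{eq:cell}
\ket\Psi\ket\alpha\longrightarrow\sum_k\Pi_k\ket\Psi\,\ket{\sqrt\eta\,\alpha e^{ik\theta}}\,\ket{e_k}.
\end{equation}
The lost light $\ket{e_k}$ is the multimode coherent state with amplitude $\alpha\sqrt\gamma\,e^{-\gamma t'/2+ik\chi t'}$ for $0\le t'\le t$. Hence
\begin{equation}\label{eq:gram}
\Gamma_{kl}=\langle e_l|e_k\rangle=\exp\big[|\alpha|^2(M_{kl}-M_{00})\big],\qquad
M_{kl}=\int_0^t\gamma\, e^{-\gamma t'+i(k-l)\chi t'}dt'.
\end{equation}

This is the continuous-time form of the model in Ref.~\cite{Du}. As there, all coupled beams act on the probe together, the linear optics is ideal, and signal photons are not lost. We discuss these assumptions in Sec.~\ref{sec:sep}. We take $0<\theta\le\pi/2$, and $\alpha>0$ in the constructions. The constructions use only the form of Eq.~\eqref{eq:cell}, with arbitrary unit vectors $\ket{e_k}$. Coupling loss and detector inefficiency can therefore be included in $\eta$.

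We define the \emph{error} of an operation as the largest trace distance between its actual and ideal outputs. The input may be entangled with a reference system, and an aborted run counts as a wrong output. A gate with error $\varepsilon$ has fidelity at least $1-\varepsilon$ on every pure input, without postselection.

\subsection{Number filter}\label{sec:filter}

A \emph{number filter} is the projective measurement $\{\Pi_k\}$. We need a one-photon filter, for which $k\in\{0,1\}$, and a two-photon filter, for which $k\in\{0,1,2\}$. Loss does not harm a filter, since the lost light depends only on the number being measured. We give two readouts.

\emph{Click readout.} To test a candidate value $j$, send one pulse, displace it by $-\sqrt\eta\,\alpha e^{ij\theta}$, and direct it to an on-off detector. If $k=j$, the detector receives vacuum. If $k\ne j$, it clicks with probability at least
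\begin{equation}\label{eq:p}
p=1-\exp\big[-4\eta\alpha^2\sin^2(\theta/2)\big]>0 .
\end{equation}
Test the candidates cyclically, delete a candidate when its test gives a click, and stop when one is left.

For a given detection record, the joint state has the form $\sum_k\Pi_k\ket\Psi\ket{r_k}$. The unnormalized vector $\ket{r_k}$ describes the spent probes and the lost light, and it does not depend on $\Psi$. A click in test $j$ makes $\ket{r_j}=0$. A completed record therefore leaves the signal exactly in $\Pi_k\ket\Psi$, where $k$ is the surviving candidate.

Of two consecutive tests, at least one concerns a false candidate. Each deletion thus takes at most $2/p$ pulses on average, and the procedure ends with probability 1. It realizes the filter exactly, with a mean of at most $2/p$ pulses for one photon and $4/p$ for two.

\emph{Homodyne readout.} Send one pulse, rotate its phase by $-\theta$, and measure $x=-i(a-a^\dagger)$. Put $d=\sqrt\eta\,\alpha\sin\theta$. Given $k$, the reading is Gaussian with mean $2(k-1)d$ and variance 1. We assign the outcome $j$ using thresholds at $\pm d$. An input $\rho$ becomes
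\begin{equation}
\sum_j\ket j\bra j\otimes\sum_{k,l}C^j_{kl}\,\Pi_k\rho\,\Pi_l ,
\end{equation}
where $C^j_{kl}$ is $\Gamma_{kl}$ times the overlap of the two probe wave functions over bin $j$.

The terms with $k=l$ differ from the ideal output by at most the misassignment probability, which is at most ${\rm erfc}(d/\sqrt2)\le e^{-d^2/2}$. For $k\neq l$, integrating the product of the moduli of the wave functions gives $\sum_j|C^j_{kl}|\le e^{-d^2/2}$. With $q_k={\rm tr}\,\Pi_k\rho$ we have $\|\Pi_k\rho\,\Pi_l\|_1\le\sqrt{q_kq_l}$ and $\frac12\sum_{k\ne l}\sqrt{q_kq_l}\le1$. These terms therefore add at most $e^{-d^2/2}$ to the trace distance. The error of the homodyne filter is at most
\begin{equation}\label{eq:delta}
\delta=2\exp\big(-\tfrac12\eta\alpha^2\sin^2\theta\big).
\end{equation}

\subsection{Path link}\label{sec:link}

Each photon travels in its own set of beams. Linear optics can apply any unitary to the polarization and path of one photon \cite{Reck}, and empty beams supply it with fresh path qubits. A one-photon filter on the beams in which a path qubit equals 1 measures that qubit and disturbs nothing else.

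A \emph{bit of photon} P is a function $b\in\{0,1\}$ of the mode that P occupies. Write the state of all the photons as $\ket{\Psi_0}+\ket{\Psi_1}$, according to the value of $b$. A \emph{path link} ${\rm P}\to{\rm Q}$ copies $b$ coherently into a path qubit of another photon Q.

First, prepare fresh path qubits $u$ of P and $v$ of Q, each in $\ket+=(\ket0+\ket1)/\sqrt2$, and filter $K=u+v$. The three components of the state are
\begin{equation}
\tfrac12\ket{00},\qquad \tfrac12(\ket{01}+\ket{10}),\qquad \tfrac12\ket{11},
\end{equation}
each multiplied by the unchanged state $\ket{\Psi_0}+\ket{\Psi_1}$. After outcome 0 or 2, restore $\ket+\ket+$ and try again. After outcome 1, flip $v$. This takes two filters on average and yields the \emph{path pair} $(\ket{00}+\ket{11})/\sqrt2$.

Second, apply $u\mapsto u\oplus b$ to photon P, which gives
\begin{equation}
\frac1{\sqrt2}\sum_{b,j}\ket{\Psi_b}\ket{j\oplus b}_u\ket j_v .
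\end{equation}
Measure $u$, and flip $v$ if the result is 1. The link is now \emph{open}, and the state is
\begin{equation}\label{eq:open}
\ket{\Psi_0}\ket0_v+\ket{\Psi_1}\ket1_v .
\end{equation}

Finally, suppose that operations preserving $b$ and $v$ have changed $\ket{\Psi_b}$ into $\ket{\Psi'_b}$. To \emph{close} the link, apply a Hadamard beam splitter to $v$ and measure $v$. The result $j$ leaves $\ket{\Psi'_0}+(-1)^j\ket{\Psi'_1}$, and the phase $(-1)^{jb}$ on photon P removes the sign.

Table~\ref{tab:link} collects the feed-forward operations. On average a link uses two two-photon filters and two one-photon filters.

\begin{table}[ht]
\centering
\caption{Filter outcomes and feed-forward operations for one link.}\label{tab:link}
\begin{tabular}{lccl}\hline
Step & Outcome & Probability & Operation\\ \hline
Pair, $K=u+v$ & 0 or 2 & $1/2$ & restore $\ket+\ket+$ and repeat\\
 & 1 & $1/2$ & flip $v$\\
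Open, $K=u$ & $j=0,1$ & $1/2$ each & flip $v$ if $j=1$\\
Close, $K=v$ & $j=0,1$ & $1/2$ each & phase $(-1)^{jb}$ on P\\ \hline
\end{tabular}
\end{table}

\section{Quantum logical gates}\label{sec:gates}

In this section the filters are ideal, and $L$ denotes the number of path pairs that a gate consumes. The value of a logical qubit is a bit of its first photon, equal to 1 for polarization $V$. The logical flip $\bar X$ exchanges $H$ and $V$ on both photons.

\subsection{CNOT gate}

Let photons AB hold the control and CD the target. Write the input as $\sum_x\ket{\bar x}_{AB}\ket{\phi_x}$, where the unnormalized states $\ket{\phi_x}$ describe CD and any reference system. Open the links ${\rm A}\to{\rm C}$ and ${\rm A}\to{\rm D}$ for the bit $x$. Then let half-wave plates exchange $H$ and $V$ in the beams $v_C=1$ and $v_D=1$. The state becomes
\begin{equation}
\sum_x\ket{\bar x}_{AB}\,\bar X^x\ket{\phi_x}\,\ket x_{v_C}\ket x_{v_D}.
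\end{equation}
Closing both links leaves $\sum_x\ket{\bar x}_{AB}\bar X^x\ket{\phi_x}$. This is the CNOT gate, with $L=2$.

\subsection{Toffoli gate}

Let EF hold a second control, with value $y$. First open the link ${\rm A}\to{\rm E}$ for $x$. The product $v_Ey$ is then a bit of photon E, and it equals $xy$. Next open ${\rm E}\to{\rm C}$ and ${\rm E}\to{\rm D}$ for this bit, and apply the same half-wave plates. We obtain
\begin{equation}
\sum_{x,y}\ket{\bar x}_{AB}\ket{\bar y}_{EF}\,\bar X^{xy}\ket{\phi_{xy}}\,\ket x_{v_E}\ket{xy}_{v_C}\ket{xy}_{v_D}.
\end{equation}
Closing the links in reverse order completes the Toffoli gate, with $L=3$. With $r$ controls, the running product is passed from each control to the next in the same way, and $L=r+1$.

\subsection{Fredkin gate}

Let CD and EF be the targets. Open links for $x$ from A to each of C, D, E and F. Exchange the beam $v_C=1$ with $v_E=1$, and the beam $v_D=1$ with $v_F=1$. These four beams are empty if $x=0$, and each holds one photon if $x=1$. Closing the links therefore gives
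\begin{equation}
\ket{\bar0}_{AB}\ket{\phi_0}+\ket{\bar1}_{AB}\,{\rm SWAP}_{CD,EF}\ket{\phi_1}.
\end{equation}
This is the Fredkin gate, with $L=4$.

\subsection{Logical rotation}

The three gates only permute basis states, so universality also requires a logical rotation. Let $\ket\phi$ be the state of AB. Make a path pair $(u,v)$ between A and B, and exchange $H$ and $V$ in the beams $u=1$ and $v=1$. The state then has the form \eqref{eq:open} with $b=u$. Closing this link leaves $(\ket\phi\ket0_u+\bar X\ket\phi\ket1_u)/\sqrt2$. A beam splitter $e^{i\varphi\sigma_x}$ on $u$ turns this into
\begin{equation}
\big(e^{i\varphi\bar X}\ket\phi\ket0_u+\bar Xe^{i\varphi\bar X}\ket\phi\ket1_u\big)/\sqrt2 .
\end{equation}
Measure $u$, and apply $\bar X$ if the result is 1. This performs $e^{i\varphi\bar X}$ at the cost of one link. A wave plate on A performs $e^{i\varphi\bar Z}$, so the gate set is universal.

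In all four constructions, the polarizations lie in the DFS during every filter.

\section{Success probabilities and fidelities under photon loss}

\subsection{Gates repeated until success}

A gate uses on average $2L$ two-photon filters and $2L$ one-photon filters. With click readout all of them are exact, and the mean number of pulses is at most $2L(4/p)+2L(2/p)=12L/p$.

For homodyne readout, let $T$ be the number of filters in an ideal run. Consider the hybrid gate whose first $j$ filters are ideal and whose later filters are homodyne filters. Hybrids $j-1$ and $j$ differ only when an ideal run reaches filter $j$, so their distance is at most $\delta\Pr[T\ge j]$. Hybrid $j$ is within $\Pr[T>j]$ of the ideal gate, and this tends to zero. The total error is therefore at most $\delta\sum_{j\ge1}\Pr[T\ge j]=4L\delta$. We have proved the following.

\begin{result}\label{r1}
Let $0<\eta\le1$, $0<\theta\le\pi/2$ and $\alpha>0$. Put $L=2,3,4$ for the CNOT, Toffoli and Fredkin gates, respectively.
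\begin{enumerate}
\item[(a)] With click readout, the gate has fidelity 1 and success probability 1. It uses at most $12L/p$ pulses on average, with $p$ given by Eq.~\eqref{eq:p}.
\item[(b)] With homodyne readout, its error is at most $8L\exp(-\frac12\eta\alpha^2\sin^2\theta)$. Apart from the effect of misreadings, it uses $4L$ pulses on average.
\end{enumerate}
\end{result}

Choosing $4\eta\alpha^2\sin^2(\theta/2)=1$ gives $12/p<19$. For small $\theta$, an exact gate then sends at most about $19L/(\eta\theta^2)$ probe photons through the medium on average. By contrast, Eq.~\eqref{eq:du} is close to 1 only when $\alpha^2\gg1/(\eta\theta^4)$. Table~\ref{tab:cmp} evaluates the formulas at the values $\theta=0.35$ and $\gamma t=1$ used in Ref.~\cite{Du}. Our gates need more pulses, but they reach a smaller error with no more probe light.

\begin{table}[ht]
\centering
\caption{Comparison at $\theta=0.35$, $\gamma t=1$. The first block uses the value $P_{\rm suc}=0.9282$ quoted in Ref.~\cite{Du}. Our pulse and photon numbers are means. Local oscillators are not counted.}\label{tab:cmp}
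\begin{tabular}{llccc}\hline
Scheme & Quantity & CNOT & Toffoli & Fredkin\\ \hline
Ref.~\cite{Du}, $\alpha=40$ & pulses & 2 & 5 & 4\\
 & probe photons & 3200 & 8000 & 6400\\
 & failure probability & 0.14 & 0.31 & 0.26\\ \hline
Homodyne, $\alpha=40$ & pulses & 8 & 12 & 16\\
 & error, at most & $2\times10^{-14}$ & $3\times10^{-14}$ & $4\times10^{-14}$\\ \hline
Homodyne, $\alpha=20$ & probe photons & 3200 & 4800 & 6400\\
 & error, at most & $3\times10^{-3}$ & $5\times10^{-3}$ & $6\times10^{-3}$\\ \hline
Click, $\alpha^2\approx22.4$ & pulses, at most & 38 & 57 & 76\\
 & probe photons, at most & 860 & 1280 & 1710\\
 & error & 0 & 0 & 0\\ \hline
\end{tabular}
\end{table}

The failure probabilities in the first block leave out dephasing. The fidelities quoted in Ref.~\cite{Du} refer to particular homodyne readings, and the average over all outcomes is much lower. To see this, give their CNOT gate the control $\ket{\bar+}=(\ket{\bar0}+\ket{\bar1})/\sqrt2$. Its first probe acquires a phase $k\theta$, with $k\in\{0,2,3,5\}$ for control $\bar0$ and $k\in\{0,-2,-3,-5\}$ for control $\bar1$. Each of these eight components has weight $1/8$.

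The block of the density matrix that connects the two control values thus has 16 terms, and 15 of them have $2\le k-l\le10$. At the parameters of the first block, Eq.~\eqref{eq:gram} gives for these terms
\begin{equation}
|\Gamma_{kl}|\le\exp\Big[-1600\int_0^1e^{-y}(1-\cos0.7y)\,dy\Big]<e^{-60},
\end{equation}
since the integral exceeds $0.038$. The block has trace norm at most $(1+15e^{-60})/8$. The later operations preserve the control value and cannot increase this norm. The fidelity is therefore at most $\frac12+\frac18(1+15e^{-60})<0.63$, and the bound persists for every larger $\alpha$.

\subsection{Gates with a fixed number of pulses}\label{sec:fixed}

Photons can be delayed only for a finite time, so we now cap the number of pulses. Stopping the first step of Sec.~\ref{sec:link} after $N$ attempts gives the failure probability $2^{-N}$. A better strategy is to make a very weakly entangled pair, which almost never fails, and then to amplify it with certainty. Feedback is known to increase entanglement deterministically under a continuous, efficient half-parity measurement \cite{Martin}. Our amplifier needs only projective outcomes, and so it tolerates loss.

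For $0<\tau\le1$, let $\ket{\Phi_\tau}\propto\ket{00}+\sqrt\tau\ket{11}$ be a state of the path qubits $u,v$. Define
\begin{equation}
s=\sqrt{\tau^2+\tau}-\tau,\qquad h(\tau)=\frac{4s\tau}{(1+s)^2},
\end{equation}
so that $s^2+2s\tau=\tau$. We shall convert $\ket{\Phi_{h(\tau)}}$ into $\ket{\Phi_\tau}$ with at most three filters.

First, give P and Q further path qubits $u'$ and $v'$. Prepare $u'$ in $(\sqrt s\ket0+\ket1)/\sqrt{1+s}$ if $u=0$, and in $\ket+$ if $u=1$. Prepare $v'$ in $(\ket0+\sqrt s\ket1)/\sqrt{1+s}$ if $v=0$, and in $\ket+$ if $v=1$. These are one-photon operations. Since $(1+s)\sqrt{h(\tau)}/2=\sqrt{s\tau}$, the state is proportional to
\begin{multline}
\ket{00}_{uv}\big(\sqrt s\ket{00}+s\ket{01}+\ket{10}+\sqrt s\ket{11}\big)_{u'v'}\\
+\sqrt{s\tau}\,\ket{11}_{uv}\big(\ket{00}+\ket{01}+\ket{10}+\ket{11}\big)_{u'v'}.
\end{multline}

Second, filter $K=u'+v'$. Outcomes 0 and 2 leave $\ket{\Phi_\tau}$. Outcome 1 leaves four terms, with distinct paths $(u,u')$ of P and distinct paths $(v,v')$ of Q. After relabelling these paths, the state is proportional to
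\begin{equation}
\ket0_P\ket0_Q+\sum_{i=1}^3\sqrt{c_i}\,\ket i_P\ket i_Q,\qquad (c_1,c_2,c_3)=(s^2,s\tau,s\tau),
\end{equation}
where $c_1+c_2+c_3=\tau$.

Third, in this last case we carry out a local conversion of the kind studied by Nielsen \cite{Nielsen}. Send P through the interferometer $\ket0\mapsto\sum_i\sqrt{c_i/\tau}\,\ket{0;i}$, $\ket i\mapsto\ket{1;i}$. The state becomes
\begin{equation}
\sum_{i=1}^3\sqrt{c_i/\tau}\,\big(\ket{0;i}_P\ket0_Q+\sqrt\tau\,\ket{1;i}_P\ket i_Q\big).
\end{equation}
Two one-photon filters on P determine $i$. Every value leaves $\ket{\Phi_\tau}$ after relabelling, so the conversion never fails.

Now put $\tau_0=1$ and $\tau_{j+1}=h(\tau_j)$. The parameter $s$ increases with $\tau$, so $s\le\sqrt2-1$. Also $s\le\sqrt\tau$. These bounds give
\begin{equation}
h(\tau)\le\tfrac56\,\tau,\qquad 16h(\tau)\le(16\tau)^{3/2}.
\end{equation}
The first inequality yields $16\tau_{20}\le16(5/6)^{20}<1/2$. The second then yields $16\tau_J\le2^{-(3/2)^{J-20}}$ for $J\ge20$.

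It remains to make $\ket{\Phi_{\tau_J}}$. Put $r=\sqrt{\tau_J}$, prepare $(\sqrt r\ket0+\ket1)(\ket0+\sqrt r\ket1)/(1+r)$, and filter $u+v$. Outcome 1 leaves $\ket{10}+r\ket{01}$, which is $\ket{\Phi_{\tau_J}}$ after a flip of $u$. We abort on the other outcomes, whose total probability is $2r/(1+r)^2\le2\sqrt{\tau_J}$.

Otherwise $J$ conversions produce the path pair $\ket{\Phi_1}$. A whole link then takes at most $1+3J+2$ filters. With homodyne readout, each filter is one pulse and adds at most $\delta$ to the error. This proves our second result.

\begin{result}\label{r2}
For every $J\ge20$, each gate can be performed with at most $m=3L(J+1)$ pulses in every run and with error at most
\begin{equation}
L\,2^{-\frac12(3/2)^{J-20}}+2m\exp\big(-\tfrac12\eta\alpha^2\sin^2\theta\big).
\end{equation}
Thus error $\varepsilon$ is reached with $m=O(\log\log(1/\varepsilon))$ and $\alpha^2=O(\log(1/\varepsilon)/(\eta\theta^2))$.
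\end{result}

The gain is asymptotic. With these constants, the bound overtakes plain repetition at about a hundred pulses per link.

\subsection{Optimality of the number of pulses}\label{sec:lower}

Fix a medium with $\theta>0$ and $\gamma t>0$, and an integer $w\geq1$. A \emph{coherent-probe scheme} acts on the $n$ data photons, $n=4$ or $6$, by any adaptive sequence of the following operations.
\begin{enumerate}
\item[(i)] Passive linear optics on the signal modes, with any finite number of empty modes.
\item[(ii)] Preparation of coherent probes of any amplitude, displacements and passive linear optics on the probes, and arbitrary measurements of probes that are then discarded.
\item[(iii)] A \emph{passage} of one probe through the medium, described by Eqs.~\eqref{eq:cell} and \eqref{eq:gram}. Here $K=\sum_jw_jn_j$, where $n_j$ is the photon number in signal mode $j$ and the weights are integers with $|w_j|\le w$.
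\end{enumerate}
A probe may make several passages. The class contains our gates, those of Ref.~\cite{Du}, and measurement-free gates built from controlled rotations and displacements \cite{Spiller}. We bound the error in four steps.

\emph{A family of states far from the target.} Let $\mathcal P$ be the set of normalized $n$-photon states $f^\dagger\ket Y$, where $f^\dagger$ creates a photon in some normalized mode. In such a state the mode $f$ is occupied with certainty. Passive linear optics preserves $\mathcal P$.

For the three gates, take the inputs $\ket{\bar+}\ket{\bar0}$, $\ket{\bar+}\ket{\bar+}\ket{\bar0}$ and $\ket{\bar+}\ket{\bar0}\ket{\bar1}$, with the controls written first. They all belong to $\mathcal P$. Let $\ket\Omega$ be the ideal output. Distinct logical basis states differ in at least two photons, so the one-photon density matrix of $\ket\Omega$ is diagonal in the $H,V$ modes. Its nonzero entries are $1/2$, except for $3/4$ and $1/4$ on the Toffoli target. Every mode thus has $\bra\Omega f^\dagger f\ket\Omega\le3/4$, and so it is occupied with probability at most $3/4$. Hence
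\begin{equation}\label{eq:base}
|\langle\Omega|\psi\rangle|^2\le3/4\qquad\text{for all }\psi\in\mathcal P .
\end{equation}

\emph{One outcome of a measurement of $K$ stays near $\mathcal P$.} Put $R=2nw+1$. Let $0<\xi\le1/2$ and $\Lambda=R\sqrt n/\xi$. We claim that for each $\psi\in\mathcal P$ there is a $k$ such that
\begin{equation}\label{eq:branch}
\|\Pi_k\psi\|^2\ge\Lambda^{-2R^3-2}
\end{equation}
and the normalized state $\Pi_k\psi$ is within trace distance $\xi$ of a state in $\mathcal P$.

Write $f^\dagger=\sum_ix_if_i^\dagger$, where $x_i\ge0$ and $f_i$ is a normalized mode of weight $i$. Write $Y=\sum_jY_j$ with $KY_j=jY_j$, and put $y_j=\|Y_j\|$. Each index takes at most $R$ values. On states of $n-1$ photons, a creation operator multiplies the norm by a factor between 1 and $\sqrt n$. It follows that $\max_ix_i\ge R^{-1/2}$ and $\max_jy_j\ge(nR)^{-1/2}$.

Two nonzero numbers $x_ie^{\lambda i}$ and $x_{i'}e^{\lambda i'}$, with $i\ne i'$, differ by a factor less than $\Lambda$ only for $\lambda$ in an interval of length at most $2\ln\Lambda$. There are fewer than $R^2/2$ such pairs. We can therefore choose $\lambda\in[0,R^2\ln\Lambda]$ outside all these intervals. Let $i_*$ maximize $x_ie^{\lambda i}$, and let $j_*$ maximize $y_je^{\lambda j}$. Put $k=i_*+j_*$ and $z=x_{i_*}y_{j_*}$. Then
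\begin{equation}
x_iy_{k-i}\le\frac z\Lambda\quad(i\ne i_*),\qquad
z\ge e^{-\lambda R}\max_ix_i\,\max_jy_j\ge\frac{\Lambda^{-R^3}}{R\sqrt n}.
\end{equation}
The second bound uses the fact that any two sums $i+j$ differ by less than $R$.

Now $\Pi_k\psi=\sum_ix_if_i^\dagger Y_{k-i}=\phi+\zeta$, where $\phi=x_{i_*}f_{i_*}^\dagger Y_{j_*}$ is proportional to a state in $\mathcal P$. We have $\|\phi\|\ge z$ and $\|\zeta\|\le R\sqrt n\,z/\Lambda\le\xi\|\phi\|$. The sine of the angle between $\phi$ and $\phi+\zeta$, which is the trace distance of the normalized states, is thus at most $\xi$. Moreover $\|\Pi_k\psi\|\ge z/2\ge\Lambda^{-R^3-1}$. This proves the claim.

\emph{A lossy passage sometimes measures $K$.} The functions $e^{ik\chi t'}$, $|k|\le nw$, are linearly independent on $[0,t]$. The matrix $M$ of Eq.~\eqref{eq:gram} is therefore positive definite, with smallest eigenvalue $g\in(0,1)$. Define $\Gamma'$ as in Eq.~\eqref{eq:gram}, with $M$ replaced by $M-gI$. The entrywise exponential of a positive semidefinite matrix is positive semidefinite, so $\Gamma'\ge0$. Comparing entries gives
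\begin{equation}
\Gamma=\kappa I+(1-\kappa)\Gamma',\qquad \kappa=1-e^{-g|\alpha|^2}.
\end{equation}
The state $\rho$ of signal and probe after the passage consequently obeys the operator inequality
\begin{equation}\label{eq:mix}
\rho\ \ge\ \kappa\sum_k\Pi_k\ket\psi\bra\psi\Pi_k\otimes\ket{\sqrt\eta\,\alpha e^{ik\theta}}\bra{\sqrt\eta\,\alpha e^{ik\theta}} .
\end{equation}

\emph{Induction.} Let $\varepsilon_m$ be the infimum of $1-\bra\Omega\rho_{\rm out}\ket\Omega$ over all initial states in $\mathcal P$ and all schemes with at most $m$ passages in every run. Equation~\eqref{eq:base} gives $\varepsilon_0\ge1/4$. Assume $\varepsilon_{m-1}>0$, and put $\xi=\varepsilon_{m-1}/2$.

Condition a scheme on its record before the first passage. The signal is then in $\mathcal P$, and the remaining probes are in a product of coherent states. If no passage follows, the infidelity is at least $\varepsilon_0\ge\xi$. Otherwise let $\alpha$ be the amplitude entering the medium.

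If $|\alpha|\le\xi$, replace this probe by vacuum. This changes the state by at most $\xi$ in trace distance and makes the passage trivial. The infidelity is therefore at least $\varepsilon_{m-1}-\xi=\xi$.

If $|\alpha|>\xi$, then $\kappa\ge g\xi^2/2$. The final infidelity is a positive linear functional of $\rho$, so we may keep only the term of Eq.~\eqref{eq:mix} supplied by the claim. In that term the probes are coherent, the signal is within $\xi$ of $\mathcal P$, and at most $m-1$ passages remain. Its conditional infidelity is at least $\varepsilon_{m-1}-\xi=\xi$.

In all cases we obtain
\begin{equation}
\varepsilon_m\ge\tfrac12\,g\,\xi^3\Lambda^{-2R^3-2}=c\,\varepsilon_{m-1}^{\,\mu},\qquad
\mu=2R^3+5,\quad c=\frac{g}{2^{\mu+1}(R\sqrt n)^{\mu-3}} .
\end{equation}
Iterating, and using $1+\mu+\dots+\mu^{m-1}\le\mu^m$, gives our third result.

\begin{result}\label{r3}
Every coherent-probe scheme for the CNOT, Toffoli or Fredkin gate that makes at most $m$ passages in every run has error at least $(c/4)^{\mu^m}$, whatever its probe amplitudes. Together with Result~\ref{r2}, this shows that for a fixed lossy medium and fixed $w$, the least number of passages giving error $\varepsilon$ is $\Theta(\log\log(1/\varepsilon))$.
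\end{result}

In particular, no scheme in this class is exact with a bounded number of passages. The random duration in Result~\ref{r1}(a) is unavoidable.

The restriction on the weights is needed. If arbitrary weights in $[0,1]$ are available, two pulses suffice for each gate, by a boundary argument like that of Ref.~\cite{KLM}. Spread Q uniformly over paths $j=0,\dots,N-1$ and measure $b+j$. Each outcome $\sigma=1,\dots,N-1$ leaves $\sum_b\ket{\Psi_b}\ket{\sigma-b}$, which is an open link. The other two outcomes have total probability $1/N$.

If both Toffoli controls are linked directly to C and D, every gate needs at most four links, and they can be opened together. One pulse does so by measuring $K=\sum_{l=1}^4(N+1)^{-l}(b_l+j_l)$. A second pulse closes them by measuring $\sum_l2^{-l}v_l$ after the beam splitters. The probe phases are distinct and lie in $[0,\theta]$, so homodyne detection resolves them as $\alpha\to\infty$. The limiting error is at most $4/N$ at any $\eta>0$. This variant trades pulses for very finely graded couplings.

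\subsection{Separate media and other imperfections}\label{sec:sep}

The two-photon filter requires beams of both photons, at most three beams in Sec.~\ref{sec:gates}, to couple equally to the probe in one medium. Suppose instead that the probe meets P and Q in two successive media, each with phase $\theta$, and suffers loss in and between them. One-photon filters with click readout remain exact. In a pair attempt, the transmitted probe still depends only on $u+v$, but the lost light is a coherent state $\ket{e_{uv}}$ that depends on both bits. The resulting errors can be removed by repetition, as in Ref.~\cite{Campbell}.

First, send two pulses that test the values 0 and 2. Both give clicks with probability $p^2/2$. Otherwise measure $u$ and $v$ and start again. After two clicks and a known phase correction, the path qubits are in $(\ket{01}\pm\ket{10})/\sqrt2$ with probabilities $(1\pm\nu)/2$, where $\nu=|\langle e_{10}|e_{01}\rangle|^2>0$.

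Second, flip $v$, apply Hadamard beam splitters to $u$ and $v$, and open the link. This gives $\sum_b\ket{\Psi_b}\ket{b\oplus\beta_1}_v$. Here $\beta_1$ is a classical bit, independent of the data, that equals 1 with probability $(1-\nu)/2$.

Finally, make $N-1$ further copies of $b$ on Q, one at a time, with $N$ odd. For each copy, measure its parity with $v$ by a one-photon filter. This reveals only $\beta_1\oplus\beta_i$ and frees the new path qubit. Flip $v$ if it disagrees with the majority of the $N$ copies. The link is then exact unless most of the $\beta_i$ equal 1. By the Chernoff bound, this has probability at most $(1-\nu^2)^{N/2}$. Thus, even with separate media, the three gates reach any error $\varepsilon$ at any $\eta>0$, with $O(\log(1/\varepsilon))$ pulses on average.

Result~\ref{r1}(a) also assumes no dark counts. A dark-count probability $q$ per pulse adds at most $12Lq/p$ to the error, since a run is ideal until the first dark count. Absorption of signal photons, mode mismatch, self-phase modulation and the phase noise of a multimode Kerr response \cite{Shapiro} lie outside the model, as they do in Ref.~\cite{Du}. Signal absorption would affect our gates more, because their photons make more passages and wait longer for feed-forward.

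\section{Summary}

We have constructed CNOT, Toffoli and Fredkin gates and logical rotations for photonic DFS qubits in which the probe only measures photon numbers in auxiliary paths. Light lost from the probe then carries no information about the data. With on-off detectors, the gates have unit fidelity and unit success probability at every nonzero probe transmission. With homodyne detectors, their error is exponentially small in $\eta\alpha^2\sin^2\theta$. When the number of pulses is capped, deterministic amplification of weak path entanglement reaches error $\varepsilon$ with $O(\log\log(1/\varepsilon))$ pulses. No coherent-probe scheme with a fixed lossy medium and bounded integer weights can improve this order.

\end{document}
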